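\documentclass[12pt,reqno,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\bE}{\mathbf E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cW}{\mathcal W}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Ent}{Ent}

\begin{document}
\title{Invariant measures of the symmetric inclusion process\\ on arbitrary graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the symmetric inclusion process with parameter $m\ge1$ for an arbitrary symmetric irreducible transition matrix on a countable set. We determine which harmonic functions are density profiles of invariant measures. In a class containing all measures with uniformly integrable occupation variables, we find all ergodic measures and their exact domains of attraction. On a regular tree there is a phase transition: a harmonic profile survives or dies out according to whether the dimension of its boundary measure lies above or below a critical value in $(0,1)$. The tree also carries ergodic invariant measures of infinite density.
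\end{abstract}

\section{Introduction}

The theorem of Liggett and Spitzer \cite[Chapter VIII]{Lig} describes the symmetric exclusion process for every symmetric irreducible transition matrix. The ergodic measures are indexed by the harmonic functions with values in $[0,1]$, and their domains of attraction can be read off from the motion of one particle.

The symmetric inclusion process (SIP) of \cite{GKR,GRV} is also self-dual, but its particles attract each other and its occupation numbers are unbounded. Kuoch and Redig \cite{KR} set out to find its ergodic measures and their attractors. For the simple random walk on $\Z^d$ they showed that the tempered ergodic measures, which have uniformly bounded moments of all orders, are the homogeneous product measures. They also gave sufficient conditions for convergence. Redig and van Wiechen \cite{RvW} extended the classification to other systems whose dual admits a successful coupling. Such a coupling forces bounded harmonic functions to be constant, so this method does not reach the inhomogeneous measures of the Liggett--Spitzer theorem.

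In this paper we treat every symmetric irreducible matrix, for $m\ge1$. Since densities can be unbounded, one might expect an invariant measure for each non-negative harmonic function, as for independent walkers. This turns out to be false. We prove the following.
\begin{enumerate}
\item A harmonic function $h$ is the profile of an invariant measure if and only if an associated martingale is uniformly integrable (Theorem \ref{profiles}).
\item The Liggett--Spitzer theorem, including the necessary and sufficient condition for convergence, holds among measures with uniformly integrable occupation variables. It extends to a larger class, whose ergodic elements are indexed by the $h$ for which the martingale is bounded in $L^2$ (Theorem \ref{ergodic}).
\item On a regular tree, the existence of an invariant measure with profile $h$ is governed by a critical dimension $\delta_c\in(0,1)$. Below $\delta_c$ the system converges to the empty configuration, although the expected occupation numbers stay constant in time (Theorem \ref{tree}).
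\item On a regular tree there is an ergodic invariant measure with infinite mean at every site (Theorem \ref{infinite}).
\end{enumerate}

The idea is to use as dual process the Brownian energy process (BEP) with finite total energy, in place of finitely many particles. The duality function is a product of Laguerre functions, found in \cite{FG}; see also \cite{RS,Gro}. For $m\ge1$ it is bounded by one, so no moments are needed. Once the energy has spread out, it is close to the exponential of a linear function. The spreading is controlled by a renewal identity for two particles, which holds on every graph and takes the place of a coupling.

Several ideas come from other models. Identifying limit laws through a martingale of a dual process is familiar for linear systems and mutually catalytic branching \cite[Chapter IX]{Lig}, \cite{CKP}. On the tree we use size-biasing as in \cite{KP,LPP}, and the comparison with a cascade through fractional moments from \cite{CV}. Theorem \ref{infinite} is reminiscent of the infinite-mean fixed points in \cite{DL}. For the multiplicative stochastic heat equation in weak disorder, Chen \cite{Chen} put invariant fields with uniformly bounded second moments in bijection with bounded harmonic functions.

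Section \ref{s2} sets up the duality and constructs the process. Section \ref{s3} determines the invariant profiles. Section \ref{s4} contains the two-particle estimates, which give the ergodic measures and their attractors in Section \ref{s5}. Sections \ref{s6} and \ref{s7} concern the tree.

\section{Notations and definitions}\label{s2}

\subsection{The finite inclusion process}

Let $S$ be countably infinite and let $p$ be a symmetric irreducible stochastic matrix on $S$. Fix $m\ge1$ and put $\alpha=m/2$. The SIP($m$) has generator
\[
Lf(\eta)=\sum_{x,y\in S}p(x,y)\,\eta(x)\big(\alpha+\eta(y)\big)\big(f(\eta-\delta_x+\delta_y)-f(\eta)\big).
\]
One particle has generator $A=\alpha(p-I)$ and semigroup $P_t=e^{tA}$. Among $n$ labelled particles, the $i$-th jumps from $x_i$ to $y$ at rate $p(x_i,y)(\alpha+\#\{j\ne i:x_j=y\})$. We write $L_n$ for this bounded generator on $S^n$ and $V_t$ for its semigroup.

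We use two known facts about finite configurations \cite{GKR,GRV,CGR}. First, the dynamics is \emph{consistent}: it commutes with the removal of a uniformly chosen particle. Second, it is \emph{self-dual}:
\[
\E_\eta D(\xi,\eta_t)=\E_\xi D(\xi_t,\eta),\qquad
D(\xi,\eta)=\prod_x\binom{\eta(x)}{\xi(x)}\frac{\xi(x)!}{(\alpha)_{\xi(x)}},
\]
where $(\alpha)_k=\alpha(\alpha+1)\cdots(\alpha+k-1)$.

\subsection{Profiles and product measures}

Let $\cH$ be the set of $h:S\to[0,\infty)$ with $ph=h$. The \emph{profile} of a probability measure $\mu$ on $\N^S$ is $\rho_\mu(x)=\alpha^{-1}\int\eta(x)\,d\mu$. For $h\ge0$, let $\nu_h$ be the product measure with marginals
\[
\nu_h\{\eta(x)=k\}=\frac{(\alpha)_k}{k!}\,\frac{h(x)^k}{(1+h(x))^{k+\alpha}}.
\]
It satisfies $\int D(\xi,\eta)\,d\nu_h=\prod_xh(x)^{\xi(x)}$, and so has profile $h$. As in \cite{KR}, $\mu$ is \emph{tempered} if the numbers $c_n=\sup_{|\xi|=n}\int D(\xi,\eta)\,d\mu$ are finite and $\sum c_n^{-1/n}=\infty$.

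We write $\ip fg=\sum fg$ for functions on $S$ or $S^n$. The letters $c,C$ denote positive constants that may change from line to line.

\subsection{The Brownian energy process with finite energy}

Let $\cW$ be the set of $w:S\to[0,\infty)$ with $|w|:=\sum_xw(x)<\infty$. If $|w|=1$, the laws $w^{\otimes n}V_t$ are exchangeable, and by consistency they are compatible as $n$ varies. De Finetti's theorem gives a random probability vector $w_t$ such that
\begin{equation}\label{mom}
\bE_w\ip{\varphi}{w_t^{\otimes n}}=\ip{V_t\varphi}{w^{\otimes n}}
\end{equation}
for all $n$ and all bounded or non-negative $\varphi$. Extend this to $\cW$ by letting the process started from $cw$ be $cw_t$. Since moments determine the law, this defines a Markov transition function. It is that of the BEP, and we shall use only its finite-dimensional distributions. We have $|w_t|=|w|$ and $\bE_ww_t=P_tw$. Write $\cF_t$ for the natural filtration and $\bE_x=\bE_{\delta_x}$.

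If $h\in\cH$ and $\ip hw<\infty$, then $\ip h{w_t}$ is a non-negative martingale. Hence
\[
W_h=\lim_{t\to\infty}\ip h{w_t}
\]
exists in probability. It is additive and homogeneous in $h$.

\subsection{A bounded duality function}

Let $j(r)=\sum_{i\ge0}(-r)^i/((\alpha)_i\,i!)$. Let $U\in[-1,1]$ have density proportional to $(1-u^2)^{\alpha-3/2}$ if $\alpha>1/2$, and let $U$ be a fair sign if $\alpha=1/2$. The formulas of Poisson and Gegenbauer for Bessel functions \cite[\S3.3, \S11.41]{Wat} give, for $r\ge0$,
\begin{equation}\label{bessel}
j(r)=\E\cos(2\sqrt r\,U),\qquad j(r)^2=\E\,j\big(2(1+U)r\big).
\end{equation}
Here we need $m\ge1$. Let $\gamma_k$ be a Gamma variable with shape $\alpha+k$ and scale one. For $s\ge0$ put
\[
\ell(k,s)=\E\,j(s\gamma_k)=e^{-s}\sum_{i=0}^k\binom ki\frac{(-s)^i}{(\alpha)_i};
\]
the second equality is Kummer's transformation. Throughout, we write $a=1+\eta/\alpha$ and define
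\[
\Lambda(\eta,w)=\prod_x\ell\big(\eta(x),w(x)\big),\qquad F_\mu(w)=\int\Lambda(\eta,w)\,\mu(d\eta),
\]
with the convention $\Lambda=0$ if $\ip aw=\infty$.

\begin{lemma}\label{lag}
Let $\psi(u)=\min(u,u^2)$. If $\ip aw<\infty$, then $|\Lambda(\eta,w)|\le1$ and
\begin{gather}
1-\Lambda(\eta,w)\le\sum_x\big(1-\ell(\eta(x),w(x))\big)\le\ip aw,\label{sub}\\
|\Lambda(\eta,w)-\Lambda(\eta,w\one_E)|\le\ip a{w\one_{E^c}}\qquad(E\subset S),\label{tail}\\
|\Lambda(\eta,w)-e^{-\ip aw}|\le\sum_x\psi\big(a(x)w(x)\big).\label{expo}
\end{gather}
Moreover:
\begin{enumerate}
\item[(i)] The values of $F_\mu$ on finitely supported $w$ determine $\mu$.
\item[(ii)] If $\ip{\rho_\mu}w<\infty$, then $\eps^{-1}(1-F_\mu(\eps w))\to\ip{1+\rho_\mu}w$ as $\eps\downarrow0$.
\item[(iii)] Let $h\ge0$ be finite and $\ip hw<\infty$. The set $\{\mu:\rho_\mu\le h\}$ is weakly compact, $\mu\mapsto F_\mu(w)$ is continuous on it, and $F_{\nu_h}(w)=e^{-\ip{1+h}w}$.
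\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{bessel} and the Taylor bounds for the cosine, $|j|\le1$ and $0\le j(r)-1+r/\alpha\le r^2/(2\alpha(\alpha+1))$. So, with $u=(1+k/\alpha)s$, both $\ell(k,s)$ and $e^{-u}$ lie in $[-1,1]\cap[1-u,1-u+u^2/2]$. The three inequalities follow because $|\prod b_i-\prod b_i'|\le\sum|b_i-b_i'|$ for numbers in $[-1,1]$.

For $b>0$ we have
\[
\int_0^\infty\ell(k,s)\,e^{-bs}\,\frac{s^{\alpha-1}}{\Gamma(\alpha)}\,ds=(1+b)^{-\alpha}\Big(\frac b{1+b}\Big)^k.
\]
Thus $F_\mu$ determines the joint generating functions, which is (i). Part (ii) follows from \eqref{sub}, \eqref{expo} and dominated convergence. In (iii), compactness follows from Markov's inequality and Fatou's lemma, continuity from \eqref{tail}, and the last formula from the factorial moments of $\nu_h$.
\end{proof}

\subsection{The infinite system}

Our state space is $\Omega=\{\eta\in\N^S:P_t\eta(x)<\infty\text{ for all }t,x\}$. Since $e^{\alpha t}P_t\eta$ increases with $t$, integer times suffice in this definition. In particular $\mu(\Omega)=1$ whenever $\rho_\mu\le h\in\cH$.

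\begin{proposition}
Let $\eta\in\Omega$ and let finite configurations $\eta^n$ increase to $\eta$. The law at time $t$ of the SIP started from $\eta^n$ converges to a law $S_t(\eta,\cdot)$ that does not depend on the sequence. The kernels $S_t$ form a Markov semigroup on $\Omega$. For every probability measure $\mu$ on $\Omega$ and finitely supported $w$,
\begin{equation}\label{dual}
F_{\mu S_t}(w)=\bE_wF_\mu(w_t),\qquad \rho_{\mu S_t}=P_t\rho_\mu.
\end{equation}
\end{proposition}

\begin{proof}
For finite $\eta$, expanding the product gives a sum over finitely many $k$:
\[
\Lambda(\eta,w)=e^{-|w|}\sum_k\frac{(-1)^k}{k!}\sum_{x_1,\dots,x_k}D(\delta_{x_1}+\dots+\delta_{x_k},\eta)\,w(x_1)\cdots w(x_k).
\]
Self-duality and \eqref{mom} then give $\E_\eta\Lambda(\eta_t,w)=\bE_w\Lambda(\eta,w_t)$ for all $w\in\cW$.

Now let $\eta\in\Omega$. The approximating laws have profiles at most $P_t\eta/\alpha$. If $\ip{P_t\eta}w<\infty$, then $\ip\eta{w_t}<\infty$ a.s. By \eqref{tail} and Lemma \ref{lag}(iii), every limit point $\pi$ satisfies
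\begin{equation}\label{dual0}
F_\pi(w)=\bE_w\Lambda(\eta,w_t)
\end{equation}
for such $w$. Hence the limit is unique. Taking $w=\eps\delta_x$ and $\eps\downarrow0$ shows that $\rho_\pi=P_t\eta/\alpha$, and so $\pi(\Omega)=1$. For finitely supported $w$ we have $\ip{P_t\eta}{w_s}<\infty$ a.s. So \eqref{dual0} applies at $w_s$, and the semigroup property follows from that of the BEP.
\end{proof}

A probability measure $\mu$ on $\Omega$ is \emph{invariant} if $\mu S_t=\mu$ for all $t$. It is \emph{ergodic} if it is an extreme point of the invariant measures. By \eqref{dual}, the profile of an invariant measure either belongs to $\cH$ or is identically infinite.

\section{Profiles of invariant measures}\label{s3}

For $h\in\cH$ define
\[
\Pi h(x)=\bE_xW_h\le h(x),\qquad \cH_m=\{h\in\cH:\Pi h=h\}.
\]

\begin{theorem}\label{profiles}
Let $h\in\cH$.
\begin{enumerate}
\item[(a)] As $t\to\infty$, $\nu_hS_t$ converges to an invariant measure $\mu_h$, and
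\begin{equation}\label{Fh}
F_{\mu_h}(w)=\bE_w\,e^{-|w|-W_h}\qquad\text{whenever }\ip hw<\infty.
\end{equation}
The profile of $\mu_h$ is $\Pi h$. Moreover $\Pi h\in\cH_m$ and $\mu_h=\mu_{\Pi h}$.
\item[(b)] If $\rho_\mu\le h$, every limit point of $\mu S_t$ as $t\to\infty$ has profile at most $\Pi h$.
\end{enumerate}
Consequently, the finite profiles of invariant measures are exactly the elements of $\cH_m$.
\end{theorem}

\begin{proof}
(a) The measure $\nu_hS_t$ has profile $h$. By \eqref{dual0}, its transform at any $w$ with $\ip hw<\infty$ is $\bE_we^{-|w|-\ip h{w_t}}$. Lemma \ref{lag} gives the convergence and \eqref{Fh}. The Markov property gives $\bE_wF_{\mu_h}(w_t)=F_{\mu_h}(w)$, so $\mu_h$ is invariant.

Applying Lemma \ref{lag}(ii) to \eqref{Fh} gives $\ip{\rho_{\mu_h}}w=\bE_wW_h$. Hence $\rho_{\mu_h}=\Pi h$, which is therefore harmonic, and $\ip{\Pi h}{w_t}=\bE_w[W_h\mid\cF_t]$. Letting $t\to\infty$ we get $W_{\Pi h}=W_h$, which proves the last two claims.

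(b) By \eqref{dual} and \eqref{sub},
\[
1-F_{\mu S_t}(\eps\delta_x)\le\bE_x\min\big(2,\eps\ip{1+h}{w_t}\big)\longrightarrow\bE_x\min\big(2,\eps(1+W_h)\big)\le\eps\big(1+\Pi h(x)\big).
\]
Now apply Lemma \ref{lag}(ii) to the limit point.
\end{proof}

Since $h-\Pi h\in\cH$ and $p$ is irreducible, $h\in\cH_m$ if and only if $\ip h{w_t}$ is uniformly integrable for one starting point $\delta_x$.

\section{Spreading out of the energy}\label{s4}

For $f:S\to\mathbb R$ put $\Gamma f(x,y)=p(x,y)(f(x)-f(y))^2$. Then $L_2(f\otimes f)=Af\otimes f+f\otimes Af+\Gamma f$. For bounded $f$, Duhamel's formula gives
\begin{equation}\label{duh}
V_t(f\otimes f)=P_tf\otimes P_tf+\int_0^tV_{t-s}\Gamma(P_sf)\,ds.
\end{equation}
For $g\in\cH$, apply this to $\min(g,n)$ and use Fatou's lemma to obtain
\begin{equation}\label{duhg}
V_t(g\otimes g)\ge g\otimes g+\int_0^tV_s\Gamma g\,ds.
\end{equation}
So $V_t(g\otimes g)$ increases to a function $G$, and $V_tG=G$. By irreducibility, $G$ is finite everywhere or nowhere.

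Let $\cH_m^2$ be the set of $g\in\cH$ for which $G$ is finite. By \eqref{mom}, this says that $\ip g{w_t}$ is bounded in $L^2$ when $w_0=\delta_x$. Thus $\cH_m^2$ is a convex cone contained in $\cH_m$. It contains the bounded elements of $\cH$, and with $g$ it contains every smaller element of $\cH$. In this section we fix $g\in\cH_m^2$ with $g\ge1$.

Let $\Delta$ be the diagonal of $S^2$ and $\kappa=1+1/\alpha$. By detailed balance, $V_t$ is symmetric for the pairing
\[
[\varphi,\varphi']=\ip{(1+\alpha^{-1}\one_\Delta)\varphi}{\varphi'}.
\]
Pairing \eqref{duh} with $\varphi\ge0$ gives the renewal identity
\begin{equation}\label{ren}
[w\otimes w,V_t\varphi]=[v_t\otimes v_t,\varphi]+\int_0^t[\Gamma v_s,V_{t-s}\varphi]\,ds,\qquad v_t=P_tw,\quad w\in\cW.
\end{equation}
All its terms are non-negative.

\begin{lemma}\label{var}
Let $f\ge0$ be a random function, independent of the BEP, with $\E f\otimes f\le G$. If the BEP starts from $w$ and $[w\otimes w,G]<\infty$, then for all $t$
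\[
\E\big(\ip f{w_t}-\ip{P_tf}w\big)^2\le\cE(w):=[w\otimes w,G]-\ip gw^2.
\]
For $g=1$ we have $\cE(w)=\|w\|_2^2/\alpha$.
\end{lemma}

\begin{proof}
Put $\varphi=\E f\otimes f$. By \eqref{mom}, the left side is at most $[w\otimes w,V_t\varphi]-\ip{v_t\otimes v_t}\varphi$. By \eqref{ren} this expression is increasing in $\varphi$. Replace $\varphi$ by $G$ and use $\ip{v_t\otimes v_t}G\ge\ip gw^2$.
\end{proof}

\begin{lemma}\label{spread}
$V_t(G\one_\Delta)\to0$ pointwise as $t\to\infty$. Consequently $\bE_w\cE(w_t)\to0$ for finitely supported $w$.
\end{lemma}

\begin{proof}
The second claim follows from the first, because
\[
\bE_w\cE(w_t)=\ip{G-V_t(g\otimes g)+\alpha^{-1}V_t(G\one_\Delta)}{w\otimes w}.
\]
Fix $x$ and let $v_t=P_t\delta_x$. Taking $\varphi=G$ in \eqref{ren} gives
\begin{equation}\label{en1}
\int_0^\infty[\Gamma v_s,G]\,ds\le\kappa G(x,x)-g(x)^2.
\end{equation}
Taking $\varphi=\Gamma g$ gives $[v_t\otimes v_t,\Gamma g]\le\kappa V_t\Gamma g(x,x)$, which is integrable in $t$ by \eqref{duhg}. Therefore the function
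\[
e(t)=\ip{\Gamma v_t}{g\otimes g}+\ip{\Gamma g}{v_t\otimes v_t}
\]
is integrable on $[0,\infty)$.

\medskip\noindent\emph{One particle.} We show that $r_t=gv_t$ tends to $0$ in $\ell^2$. The vector $r_t/g(x)$ is the law of the $g$-transformed walk, which has bounded rates, so $r_t$ is continuously differentiable in $\ell^1$. Since $g$ is harmonic,
\[
\partial_tr_t=Ar_t+b_t,\qquad b_t(y)=\alpha\sum_zp(y,z)\big(g(y)-g(z)\big)\big(v_t(z)-v_t(y)\big).
\]
Drop the index $t$, and put $g'=|g(y)-g(z)|$ and $v'=|v(y)-v(z)|$. If the term $(y,z)$ of $b$ is positive, then
\[
g(y)v(y)\,g'v'\le2\big(g(y)g(z)\,v'^2+v(y)v(z)\,g'^2\big).
\]
Indeed, if $g(y)>g(z)$ and $v(y)<v(z)$, the left side equals
\[
g(z)v(y)g'v'+v(y)v'g'^2\le\sqrt{g(y)g(z)}\,v'\,\sqrt{v(y)v(z)}\,g'+v(y)v(z)g'^2.
\]
The other case follows by exchanging $g$ and $v$. Hence $\ip{r_t}{b_t^+}\le2\alpha e(t)$.

For $t\ge s$ let $u_t=r_t-P_{t-s}r_s$. Since $\ip{u^+}{Au}\le0$ and $u_t^+\le r_t$, we get $\partial_t\|u_t^+\|_2^2\le4\alpha e(t)$. There is no non-zero harmonic function in $\ell^2$, so $P_{t-s}r_s\to0$ in $\ell^2$ by the spectral theorem. Thus $\limsup_t\|r_t\|_2^2\le4\alpha\int_s^\infty e$, and we let $s\to\infty$.

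\medskip\noindent\emph{Two particles.} Let $\Delta'=\{(y,y):G(y,y)\le2g(y)^2\}$ and $\varphi=G\one_{\Delta'}$. We have $G\one_{\Delta\setminus\Delta'}\le2(G-g\otimes g)$ and $V_t(G-g\otimes g)\to0$. So it suffices to show that $\bar\varphi=\limsup_tV_t\varphi$ vanishes, and we may assume $\Delta'\neq\emptyset$.

Put $c=\sup_{\Delta'}\bar\varphi/G\le1$. Stop the pair of particles when it first hits $\Delta'$. As $V_t\varphi\le G$ and $G$ is harmonic for the pair, the reverse Fatou lemma and optional stopping give $\bar\varphi\le cG$ on all of $S^2$.

Now let $(x,x)\in\Delta'$ and use \eqref{ren} with $w=\delta_x$. The first term on the right is at most $2\kappa\|r_t\|_2^2$, which tends to $0$. By the reverse Fatou lemma and \eqref{en1},
\[
\kappa\bar\varphi(x,x)\le c\big(\kappa G(x,x)-g(x)^2\big)\le c\,(\kappa-\tfrac12)\,G(x,x).
\]
Hence $\kappa c\le(\kappa-\frac12)c$, that is, $c=0$.
\end{proof}

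\section{Ergodic measures and their attractors}\label{s5}

In this section we write $f=\eta/\alpha$.

\begin{definition}
A probability measure $\mu$ is \emph{dominated} if there is $g\in\cH_m^2$ with $1+\rho_\mu\le g$ and the following property. For every $\eps>0$ one can write $f=f'+f''$, with $f',f''$ non-negative measurable functions of $\eta$, so that for some constant $C_\eps$
\[
\int f'\otimes f'\,d\mu\le C_\eps G,\qquad\int f''\,d\mu\le\eps g.
\]
\end{definition}

If the variables $\eta(x)$, $x\in S$, are uniformly integrable, then $\mu$ is dominated: take $g$ constant and let $f'$ be a truncation of $f$. In particular tempered measures are dominated. More generally, it suffices that the $\eta(x)/g(x)$ be uniformly integrable for some positive $g\in\cH_m^2$.

The measure $\mu_h$ is dominated for each $h\in\cH_m^2$. To see this, use self-duality for finite configurations and Fatou's lemma to get
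\begin{equation}\label{momh}
\int D(\delta_{x_1}+\dots+\delta_{x_n},\eta)\,d\mu_h\le\sup_tV_t(h^{\otimes n})(x_1,\dots,x_n).
\end{equation}
With $n=2$, this shows that $g=1+h$ and $f'=f$ will do.

\begin{theorem}\label{ergodic}
Let $\mu$ be dominated.
\begin{enumerate}
\item[(a)] The laws of $P_tf$ under $\mu$ are tight on $[0,\infty)^S$. If $P_{t_n}f$ converges in law to $H$ along $t_n\to\infty$, then $H\in\cH_m$ a.s.\ and $\mu S_{t_n}\to\E\mu_H$.
\item[(b)] For $h\in\cH_m$, we have $\mu S_t\to\mu_h$ if and only if
\begin{equation}\label{attr}
\sum_yP_t(x,y)\eta(y)\longrightarrow\alpha h(x)\quad\text{in $\mu$-probability, for all }x.
\end{equation}
\item[(c)] The dominated ergodic measures are exactly the $\mu_h$ with $h\in\cH_m^2$. The ergodic measures with uniformly integrable occupation variables are exactly the $\mu_h$ with $h\in\cH$ bounded, and these are tempered.
\end{enumerate}
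\end{theorem}

\begin{proof}
(a) Let $\eta$ have law $\mu$, and run an independent BEP from a finitely supported $w$. Write $\E$ for the joint expectation. Tightness follows from $\E P_tf\le g$.

Since $\psi$ is $2$-Lipschitz and $G\ge1$, inequality \eqref{expo} gives
\[
\E\big|\Lambda(\eta,w_t)-e^{-|w|-\ip f{w_t}}\big|\le2(1+C_\eps)\ip{V_t(G\one_\Delta)}{w\otimes w}+2\eps\ip gw.
\]
By Lemma \ref{spread} and \eqref{dual},
\begin{equation}\label{lin}
F_{\mu S_t}(w)-\E\,e^{-|w|-\ip f{w_t}}\longrightarrow0.
\end{equation}

Next, apply Lemma \ref{var} to $f'$ at time $s\le t$. This gives
\[
\E\big|\ip f{w_t}-\ip{P_{t-s}f}{w_s}\big|\le\big(C_\eps\,\bE_w\cE(w_s)\big)^{1/2}+2\eps\ip gw.
\]
The operator $P_t$ is a Poisson average of the powers $p^k$, and $\E p^kf\le g$. As $t\to\infty$, the Poisson law of mean $\alpha t$ changes by $o(1)$ in total variation if we shift it by one or replace $t$ by $t-s$. So, for fixed $s$,
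\begin{equation}\label{poi}
\E|P_{t-s}f-P_tf|+\E|pP_tf-P_tf|\le o(1)\,g.
\end{equation}
Together with Lemma \ref{spread}, this shows that
\begin{equation}\label{ds}
d(s):=\limsup_{t\to\infty}\E\big|\ip f{w_t}-\ip{P_tf}{w_s}\big|\longrightarrow0\qquad(s\to\infty).
\end{equation}

Because $\E P_tf\le g$, the variables $\ip{P_{t_n}f}u$ converge in law to $\ip Hu$, jointly for any finitely many $u\in\cW$ with $\ip gu<\infty$. Taking $u=\delta_x$ and $u=p(x,\cdot)$, we deduce from \eqref{poi} that $H\in\cH$ a.s. Taking $u=w_s$ and $u=w_{s'}$, with $H$ independent of the BEP, we get
\[
\E|\ip H{w_s}-\ip H{w_{s'}}|\le d(s)+d(s').
\]
So $\ip H{w_s}\to W_H$ in $L^1$. This gives $\E\Pi H=\E H$, and hence $H\in\cH_m$ a.s. By \eqref{ds} it also gives
\begin{equation}\label{law}
\ip f{w_{t_n}}\longrightarrow W_H\quad\text{in law}.
\end{equation}
Now \eqref{lin} and \eqref{Fh} show that $F_{\mu S_{t_n}}(w)\to\E F_{\mu_H}(w)$, and Lemma \ref{lag} completes (a).

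(b) Sufficiency follows from (a). Conversely, suppose $\mu S_t\to\mu_h$, and let $H$ be any subsequential limit as in (a). Then $\E\mu_H=\mu_h$. Evaluate both transforms at $kw_t$, where $k=1,2$ and $w_0=\delta_x$, and let $t\to\infty$. By \eqref{Fh} and martingale convergence,
\[
\E\big[e^{-kW_H}\mid\cF_\infty\big]=e^{-kW_h},\qquad k=1,2.
\]
The conditional variance of $e^{-W_H}$ is therefore zero, and $W_H=W_h$ a.s. Averaging over the BEP gives $H(x)=h(x)$ a.s. This proves \eqref{attr}.

(c) By (a), a dominated invariant measure has the form $\E\mu_H$. If it is ergodic, it equals $\mu_h$ for some $h\in\cH_m$. Then $h\le g$, so $h\in\cH_m^2$.

Conversely, let $h\in\cH_m^2$. By (b), $\mu_h$ satisfies \eqref{attr}. Any invariant $\mu'\le C\mu_h$ is dominated and satisfies \eqref{attr} as well, so $\mu'=\mu_h$. Thus $\mu_h$ is ergodic. Finally, uniform integrability forces a bounded profile, and for bounded $h$ the right side of \eqref{momh} is at most $\|h\|_\infty^n$.
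\end{proof}

\begin{remark}
For constant $h=\rho$ we have $\mu_\rho=\nu_\rho$. If $p$ is translation invariant on $\Z^d$, of any range, the mean ergodic theorem and (b) show that every translation-ergodic measure with finite mean $\alpha\rho$ converges to $\nu_\rho$. For the simple random walk and tempered measures, the sufficiency of \eqref{attr} is noted in \cite{KR}.
\end{remark}

\section{Phase transition on the regular tree}\label{s6}

Let $S$ be the tree of degree $q+1\ge3$, with root $o$ and distance $d$, and let $p$ be the simple random walk. Put $|x|=d(o,x)$. For an end $\omega$, let $K_\omega$ be the function with $K_\omega(o)=1$ that is multiplied by $q$ at each step towards $\omega$ and by $1/q$ at any other step. Every $h\in\cH$ equals $h_\sigma=\int K_\omega\,\sigma(d\omega)$ for a unique finite measure $\sigma$ on the ends \cite[Chapter IV]{Woe}. The uniform probability measure $\lambda$ gives $h_\lambda=1$, and $h_{\lambda|_B}(x)$ is the probability that the walk from $x$ converges to an end in $B$.

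Let $B_n(\omega)$ be the cylinder of ends whose ray from $o$ shares its first $n$ steps with that of $\omega$. A non-zero $\sigma$ has \emph{dimension} $\delta$ if
\[
-\tfrac1n\log_q\sigma(B_n(\omega))\to\delta\qquad\text{for $\sigma$-a.e.\ }\omega.
\]
Point masses have dimension $0$, and $\lambda$ has dimension $1$.

\begin{theorem}\label{tree}
There is a number $\delta_c=\delta_c(q,m)$ with
\[
0<\delta_c\le\bar\delta:=2\log_q\frac{q(m+1)}{qm+1}<1
\]
such that the following holds for every $\sigma$ of dimension $\delta$.
\begin{enumerate}
\item[(a)] If $\delta>\delta_c$, there is an invariant measure with profile $h_\sigma$.
\item[(b)] If $\delta<\delta_c$, then $\Pi h_\sigma=0$. No invariant measure has profile $h_\sigma$, and for every $\mu$ with $\rho_\mu\le h_\sigma$, the measure $\mu S_t$ converges to the point mass at the empty configuration.
\end{enumerate}
Moreover, $h_\sigma\in\cH_m^2$ for every $\sigma$ such that $\sup_\omega\sigma(B_n(\omega))\le Cq^{-\delta'n}$ for some $\delta'>\bar\delta$.
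\end{theorem}

Since $\bar\delta\to0$ as $m\to\infty$, a profile of small positive dimension dies out for $m=1$ and survives for large $m$. The inequality $\bar\delta<1$ holds because $q(m+1)/(qm+1)\le2q/(q+1)<\sqrt q$. We prove the rest in three parts. Unless stated otherwise, the BEP starts from $\delta_o$. Rates are bounded and jumps have length one, so Dynkin's formula for $L_n$ applies to functions of at most exponential growth.

\subsection{Existence of the threshold}

For a cylinder $B$ let $M(B)=W_{h_{\lambda|_B}}$. This defines a random probability measure on the ends, with mean $\lambda$. Its law is invariant under the automorphisms fixing $o$. By this symmetry,
\[
R_n(\omega)=\frac{M(B_n(\omega))}{\lambda(B_n(\omega))}\qquad\text{and}\qquad Z_n=\int R_n\,d\sigma
\]
are martingales for the $\sigma$-fields $\mathcal G_n$ generated by the masses of the cylinders of level $n$.

For every increasing convex $\Phi\ge0$ we claim that
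\begin{equation}\label{Phi}
\sup_t\bE_o\Phi(\ip{h_\sigma}{w_t})=\sup_n\bE_o\Phi(Z_n).
\end{equation}
Let $\sigma_n$ be the average of $\sigma$ over the compact group of automorphisms fixing each vertex with $|x|\le n$. Then $h_{\sigma_n}$ is bounded, it agrees with $h_\sigma$ for $|x|\le n$, and $Z_n=W_{h_{\sigma_n}}$. In particular $\bE_o\Phi(Z_n)=\sup_t\bE_o\Phi(\ip{h_{\sigma_n}}{w_t})$. Fatou's lemma in $n$ gives $\le$ in \eqref{Phi}. Jensen's inequality for the group average gives $\ge$. Thus $h_\sigma\in\cH_m$ if and only if $(Z_n)$ is uniformly integrable.

Let $Q_\omega$ be the law of $M$ tilted by $R_n(\omega)$ on each $\mathcal G_n$. The law of the sequence $(R_n(\omega))$ under $Q_\omega$ does not depend on $\omega$. Define $\delta_c$ as the essential supremum, under $Q_\omega$, of
\[
\limsup_n\tfrac1n\log_qR_n(\omega).
\]
Normalize $\sigma$ to have mass one, and let $Q=\sigma(d\omega)Q_\omega(dM)$. Its $M$-marginal has density $Z_n$ on $\mathcal G_n$. So $(Z_n)$ is uniformly integrable if and only if it is tight under $Q$.

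Write $B_k=B_k(\omega)$. The automorphisms fixing $o$ and $\omega$ preserve $Q_\omega$, and they act transitively on the cylinders of level $n$ inside $B_k\setminus B_{k+1}$, for $k<n$. Also $\lambda(B_k\setminus B_{k+1})\ge\lambda(B_k)/2$. Hence
\begin{equation}\label{spine}
\E_Q\big[Z_n\mid\omega,(R_k(\omega))_{k\ge0}\big]\le2\sum_{k\le n}\sigma(B_k)R_k(\omega).
\end{equation}
If $\delta>\delta_c$, the series converges $Q$-a.s., so $(Z_n)$ is tight under $Q$. This proves (a).

If $\delta<\delta_c$, then $Z_n\ge\sigma(B_n)R_n(\omega)$ is unbounded with positive $Q$-probability. Under the original law $Z_n$ is a.s.\ bounded. The $M$-marginal of $Q$ is thus not absolutely continuous, and $h_\sigma\notin\cH_m$. Now $\Pi h_\sigma=h_{\sigma'}\in\cH_m$ for some $\sigma'\le\sigma$. If $\sigma'\ne0$, it also has dimension $\delta$, since $\sigma'(B_n)/\sigma(B_n)$ has a positive limit $\sigma'$-a.e. This contradicts what we have just shown. So $\Pi h_\sigma=0$, and Theorem \ref{profiles}(b) gives (b).

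\subsection{The upper bound}

Take $s\in(0,1)$ with $q^s<(qm+1)/(m+1)$, and put $u=K_\omega^s$. A direct computation gives
\[
L_2(u\otimes u)\le-\frac{q^s-1}{q+1}\Big(m(q^{1-s}-1)-(1-q^{-s})\Big)\,u\otimes u.
\]
The bracket is positive by the choice of $s$. So $V_t(u\otimes u)(o,o)$ is integrable in $t$.

Let $z$ be the $n$-th vertex of the ray to $\omega$, and let $h=h_{\lambda|_{B_n}}$. The walk from $x$ hits $z$ with probability $q^{-d(x,z)}$. This number bounds $1-h(x)$ on the subtree rooted at $z$, and bounds $h(x)$ elsewhere. For neighbors $x,y$ we get
\[
|h(x)-h(y)|\le q^{1-d(x,z)}\le q\big(K_\omega(x)/K_\omega(z)\big)^s=q^{1-sn}u(x).
\]
Thus $\Gamma h\le Cq^{-2sn}u\otimes u$, and \eqref{duh} gives $\bE_oM(B_n)^2\le Cq^{-2sn}$. Equivalently,
\[
\E_{Q_\omega}R_n(\omega)\le Cq^{2(1-s)n}.
\]
By the Borel--Cantelli lemma $\delta_c\le2(1-s)$, and so $\delta_c\le\bar\delta$. Since $\bE_oZ_n^2=\E_QZ_n$, this estimate together with \eqref{spine} and \eqref{Phi} also proves the last assertion of the theorem.

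\subsection{The lower bound}

Fix an end $\omega$, and write $K=K_\omega$ and $r_t=Kw_t$.

\begin{lemma}\label{entropy}
$\bE_o\sum_xr_t(x)\log r_t(x)\to+\infty$ as $t\to\infty$ along the integers.
\end{lemma}

\begin{proof}
Put $N_t=|r_t|$, $I_t=\|r_t\|_2^2$ and $J_t=\sum_{d(x,y)=1}r_t(x)r_t(y)$. Then $J_t\le(q+1)I_t$. On neighboring pairs $\Gamma K=\beta K\otimes K$, where $\beta=(q-1)^2/(q(q+1))$.

First start the BEP from any $w$ with $N_0=1$. By \eqref{mom},
\[
\tfrac d{dt}\bE N_t^2=\beta\,\bE J_t,\qquad \tfrac d{dt}\bE N_t^3=3\beta\,\bE J_tN_t,\qquad \tfrac d{dt}\bE I_tN_t\le C\,\bE I_tN_t.
\]
The last bound comes from $L_3(\one_{\{x_1=x_2\}}K^{\otimes3})\le C\one_{\{d(x_1,x_2)\le1\}}K^{\otimes3}$. Two particles started at the same site are neighbors at time $t\in[\frac12,1]$ with probability at least $c$. So $\bE J_t\ge cI_0$ at these times. It follows that
\[
\bE(N_1-1)^2\ge cI_0,\qquad\bE(N_1-1)^2(N_1+2)=\bE N_1^3-1\le CI_0.
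\]
The elementary inequality $y\log y-y+1\ge(y-1)^2/(y+2)$ and Cauchy--Schwarz now give $\bE N_1\log N_1\ge cI_0$.

Return to $w_0=\delta_o$, and let $\pi_t=\bE_or_t$, a probability vector. Write $\Ent$ for the Shannon entropy. By scaling, the Markov property, Cauchy--Schwarz and Jensen's inequality,
\begin{equation}\label{incr}
\bE_oN_{t+1}\log N_{t+1}-\bE_oN_t\log N_t\ge c\,\bE_o\frac{I_t}{N_t}\ge c\|\pi_t\|_2^2\ge c\,e^{-\Ent(\pi_t)}.
\end{equation}

The vector $\pi_t$ is the law of a walk that jumps at rate $\alpha$, towards $\omega$ with probability $q/(q+1)$. Its height $\log_qK$ is an integer with variance $\alpha t$. Its distance $k$ from the ray $[o,\omega)$ has bounded mean: $k$ increases at rate at most $\alpha/(q+1)$ and, when positive, decreases at rate $\alpha q/(q+1)$. At most $q^k$ vertices have a given height and a given $k$. Therefore
\[
\Ent(\pi_t)\le\tfrac12\log(1+t)+C.
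\]
By \eqref{incr}, $\bE_oN_t\log N_t\ge c\sqrt t$. Finally, by concavity of the entropy,
\[
\bE_o\sum_xr_t\log r_t=\bE_oN_t\log N_t-\bE_oN_t\Ent(r_t/N_t)\ge c\sqrt t-\Ent(\pi_t).\qedhere
\]
\end{proof}

The BEP is not a linear system. Nevertheless the bounded duality function gives it the following subadditivity property.

\begin{lemma}\label{frac}
Let $h\in\cH$ and $0<\theta<1$. If $\ip hw$ and $\sum_yw(y)^\theta$ are finite, then
\[
\bE_wW_h^\theta\le\sum_yw(y)^\theta\,\bE_yW_h^\theta.
\]
\end{lemma}

\begin{proof}
Integrate the first inequality of \eqref{sub}, taken at $sw$, against $\mu_h$. Use \eqref{Fh}, and then integrate against $s^{-1-\theta}ds$ over $(0,\infty)$. The result is
\[
\bE_w(|w|+W_h)^\theta\le\sum_yw(y)^\theta\,\bE_y(1+W_h)^\theta.
\]
Replace $h$ by $h/\eps$, multiply by $\eps^\theta$ and let $\eps\downarrow0$.
\end{proof}

We can now prove that $\delta_c>0$. Fix $t$ such that the expectation in Lemma \ref{entropy} exceeds $\log3$. The function $\Psi(\theta)=\sum_y\bE_or_t(y)^\theta$ is finite, hence smooth, on $(0,\infty)$, because $P_t(o,y)$ decays faster than exponentially. We have $\Psi(1)=1$ and $\Psi'(1)>\log3$. So we can fix $\theta\in(0,1)$ with $3^{1-\theta}\Psi(\theta)<1$.

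The kernel $T(x,y)=\bE_xw_t(y)^\theta$ depends only on $d(x,y)$, and is at most $P_t(x,y)^\theta$. Choose an integer $R$ so large that
\[
b:=3^{1-\theta}\Psi(\theta)+\sum_{|y|>R}T(o,y)\,q^{|y|}<1.
\]
Consider a subtree rooted at $o$ whose vertices have two children if their depth is a multiple of $2R+1$, and one child otherwise. The uniform measure $\sigma$ on its ends has dimension $(\log_q2)/(2R+1)>0$. Put $h=h_\sigma$.

For any vertex $x$, the ball of radius $R$ around $x$ contains at most one vertex of degree three of the subtree. So the rays from $x$ to the support of $\sigma$ cross the sphere of radius $R$ at no more than three points. Hence there are ends $\omega_i$, and weights $c_i\ge0$ with sum one, such that
\[
h(y)=h(x)\sum_{i=1}^3c_i\,\frac{K_{\omega_i}(y)}{K_{\omega_i}(x)}\qquad\text{for }d(x,y)\le R.
\]
Outside the ball we use $h(y)\le q^{d(x,y)}h(x)$. Since $\sum c_i^\theta\le3^{1-\theta}$, we obtain $T(h^\theta)\le b\,h^\theta$.

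Let $\phi(x)=\bE_xW_h^\theta\le h(x)^\theta$. The Markov property and Lemma \ref{frac} give $\phi\le T\phi$. Iterating, $\phi\le b^nh^\theta$ for all $n$, so $\Pi h=0$. By part (a), $\delta_c\ge(\log_q2)/(2R+1)$. This completes the proof of Theorem \ref{tree}.\qed

\section{Ergodic measures with infinite density}\label{s7}

\begin{theorem}\label{infinite}
On every regular tree of degree at least three, the SIP has an ergodic invariant measure $\mu$ with $\int\eta(x)\,d\mu=\infty$ for all $x$.
\end{theorem}

\begin{proof}
\emph{Construction.} Let $g_n$ be the bounded harmonic function whose boundary measure is $\lambda(\,\cdot\mid B_n(\omega))$. Then $g_n(o)=1$, $g_n(x)\le q^{|x|}$, and $g_n\to K_\omega$ pointwise. By Jensen's inequality and dominated convergence,
\[
\limsup_n\bE_x\sqrt{W_{g_n}}\le\bE_x\sqrt{\ip{K_\omega}{w_t}}\qquad\text{for every }t.
\]
The right side tends to $0$ as $t\to\infty$, because $\Pi K_\omega=0$ by Theorem \ref{tree}. Choose $n_k$ such that $\bE_x\sqrt{W_{g_{n_k}}}\le2^{-k}$ for $|x|\le k$, and put $h_k=g_{n_1}+\dots+g_{n_k}$.

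By \eqref{Fh}, the law of $\eta(x)$ under $\mu_{h_k}$ is a mixture of negative binomial laws with mean $\alpha W_{h_k}$. Therefore
\begin{equation}\label{root}
\int\sqrt{a(x)}\,d\mu_{h_k}\le\bE_x\sqrt{1+W_{h_k}}\le2+|x|q^{|x|/2}\le Cq^{|x|}.
\end{equation}
So a subsequence of $\mu_{h_k}$ converges to a measure $\mu$, which obeys the same bound.

Call $w$ \emph{light} if $\sum_x\sqrt{w(x)}\,q^{|x|}<\infty$. The vectors $P_t(x,\cdot)$ are light, so $\mu(\Omega)=1$. If $w_0$ has finite support, then $w_t$ is a.s.\ light. The left side of \eqref{tail} is at most $2\sum_{x\notin E}\sqrt{a(x)w(x)}$. Hence \eqref{root} shows that the transforms converge at every light $w$. Since $W_{h_k}$ increases with $k$, for such $w$ we have
\begin{equation}\label{Y}
F_{\mu_{h_k}}(w)\downarrow F_\mu(w)=\bE_wY,\qquad Y=\lim_ke^{-|w|-W_{h_k}}.
\end{equation}
In particular $F_\mu(w_t)=\bE_w[Y\mid\cF_t]$ for finitely supported $w$, and $\mu$ is invariant. By \eqref{sub}, \eqref{Y} and Lemma \ref{lag}(ii), $\rho_\mu(o)\ge h_k(o)=k$ for all $k$. So the profile of $\mu$ is infinite.

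\medskip\noindent\emph{Ergodicity.} For light $u$ put $u'(x)=2(1+U_x)u(x)$, where the $U_x$ are independent copies of $U$. By \eqref{bessel} and Jensen's inequality, $\ell(n,s)^2\le\E\,\ell(n,2(1+U)s)$. Hence, for every $k$,
\[
\int\Lambda(\eta,u)^2\,d\mu\le\E F_\mu(u')\le\E F_{\mu_{h_k}}(u')\le e^{-2\ip{1+h_k}u}+C_k\|u\|_2.
\]
The last step uses \eqref{Fh} and two variance bounds. By Lemma \ref{var} with $g=1$, the variable $W_{1+h_k}$ started from $u'$ has mean $\ip{1+h_k}{u'}$ and variance at most $C_k\|u\|_2^2$. That mean has in turn expectation $2\ip{1+h_k}u$ and variance at most $C_k\|u\|_2^2$.

Take $u=w_t$, with $w$ finitely supported. By Lemma \ref{spread}, $\bE_w\|w_t\|_2\to0$. Letting $t\to\infty$ and then $k\to\infty$ gives
\[
\limsup_t\bE_w\int\Lambda(\eta,w_t)^2\,d\mu\le\bE_wY^2.
\]
Also $\int\Lambda(\eta,w_t)\,d\mu=\bE_w[Y\mid\cF_t]\to Y$ in $L^2$. Expanding the square, we find
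\[
\bE_w\int\big(\Lambda(\eta,w_t)-Y\big)^2\,d\mu\longrightarrow0.
\]
If $\mu'\le C\mu$ is invariant, it follows that $F_{\mu'}(w)=\bE_wF_{\mu'}(w_t)\to\bE_wY=F_\mu(w)$. So $\mu'=\mu$, and $\mu$ is ergodic.
\end{proof}

Two remarks describe the limits of these results.

\begin{remark}
For $0<m<1$ the function $\ell$ is unbounded, and we do not claim the theorems in that range. However, Section \ref{s4} and the proof of \eqref{law} do not use $\ell$, and they hold for all $m>0$. For tempered $\mu$, put $\hat\mu(x_1,\dots,x_k)=\int D(\sum_i\delta_{x_i},\eta)\,d\mu$. Then $\ip{V_t\hat\mu}{w^{\otimes k}}$ differs from $\E\ip f{w_t}^k$ by $O(\bE_w\|w_t\|_2^2)$, and $\ip f{w_t}$ has bounded moments of all orders. So $\ip{V_{t_n}\hat\mu}{w^{\otimes k}}\to\E W_H^k$. Thus for tempered measures Theorem \ref{ergodic}(a) holds for every $m>0$, in the sense of convergence of moments.
\end{remark}

\begin{remark}
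By Theorem \ref{infinite}, harmonic functions cannot index all ergodic measures, so some integrability assumption in Theorem \ref{ergodic} is necessary. We do not know whether a finite profile suffices, that is, whether for every $h\in\cH_m$ the measure $\mu_h$ is ergodic and is the only ergodic measure with profile $h$.
\end{remark}

\end{document}
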